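# Ideal Sector Gain from Isotropic Antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutual coupling lets $N$ antennas reach a beamforming gain above $N$ in some directions, at the expense of others. This paper determines, for large $N$, the gain that can be guaranteed over a whole scan sector when the antenna positions are free. Let the sector and its mirror image occupy a fraction $\delta$ of all directions, and let $\rho$ be the ratio of loss resistance to radiation resistance. A classical averaging argument bounds the guaranteed gain by $N/(\delta+\rho)$. We prove that isotropic antennas attain this bound asymptotically on every convex sector, with one array serving all values of $\rho$. The antennas can be kept any prescribed number of wavelengths apart, whereas a sparse planar array has gain at most about $N$. We deduce that the optimal gain over the full horizon is asymptotically $N/\rho$. For lossless antennas, we solve the problem for every closed set of directions and characterize all achievable continuous gain profiles. The construction places the antennas on an iterated Venetian blind, which confines the unwanted radiation to a few modes that can be nulled at negligible cost.

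**Index Terms:** Array gain, Limited scan, Movable antennas, Mutual coupling, Sparse arrays, Supergain.

## I. Introduction

For eighty years it has been known that the gain of an antenna array can exceed its number of elements. Uzkov showed that $N$ isotropic radiators on a line approach a directivity of $N^2$ along the axis as their spacing vanishes [1]. Such a gain is borrowed from other directions, because the maximum directivity of any array averages to $N$ over the sphere [2], [3]. An array that has to scan over a fraction $\delta$ of the sphere can therefore guarantee at most $N/\delta$. Bounds of this kind, such as Hannan's limit [4], underlie the design of limited-scan arrays, which approach them by feeding directive elements or subarrays [5].

Much less is known when the elements have no directivity and only their positions can be chosen. The supergain of linear arrays, analyzed with losses in [6], [7], relies on spacings below half a wavelength and is concentrated near the axis. Position optimization for movable antennas with coupling is studied in [8], and three-dimensional layouts are assessed through their projected areas in [9]. Recently, Schwan *et al.* asked which arrangements have a high gain over a wide range of directions [10]. They maximized the worst gain over the horizon numerically, and built planar arrays of eight and nine monopoles that beat uncoupled antennas at every azimuth. The optimum of such max–min problems, however, has remained unknown. For a narrow circular sector, the best construction we are aware of is Uzkov's array, which guarantees only the order $N/\sqrt\delta$, and only without losses.

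> *How much gain can the placement of isotropic antennas guarantee over a range of directions?*

This paper answers the question for large arrays in free space. The starting point is the familiar principle that the number of modes radiated into a set of directions is governed by the shadows which the source casts in those directions [11]. Shadows can be manipulated. The Venetian blind construction of geometric measure theory, developed by Davies [12] and Falconer [13] (see also [14]), produces sets with large shadows in some directions and almost none in the others. We borrow this construction and cut gaps between the slats, so that no two antennas line up with a direction in the sector. Inside the sector, the antennas then behave as if uncoupled. Outside it, their radiation involves only a small number of modes. Nulling these modes barely changes the beam but removes nearly all the power wasted outside the sector.

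The main findings are as follows:

- Over any convex sector, the optimal guaranteed gain is $(1+o(1))N/(\delta+\rho)$, where $\rho\ge0$ is the loss factor.
- Close spacing is unnecessary for this optimum. At large spacings, it is essential that the array is not planar.
- Over the full horizon, the optimal guaranteed gain is $(1+o(1))N/\rho$ for $\rho>0$.
- Without losses, the averaging bound and the symmetry between opposite directions are the only asymptotic constraints on a gain profile.

Section II describes the model and the max–min problem. Section III states the results, Section IV evaluates them numerically, and Section V concludes. The longer proofs are in the appendices.

## II. Array Model

### A. Gain of a Coupled Array

We work in $\mathbb R^d$ with $d\ge2$, the physical case being $d=3$. Lengths are measured in units of $\lambda/2\pi$, where $\lambda$ is the wavelength. Let $\mathbb S$ be the unit sphere and $\sigma$ its uniform probability measure.

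An array is a finite set $X=\{x_1,\dots,x_N\}\subset\mathbb R^d$, and its *spacing* is the least distance between two of its points. Its steering vector is

$$a(u)=\big(e^{-i\langle x_n,u\rangle}\big)_{n=1}^N,\qquad u\in\mathbb S .$$

A current vector $c\in\mathbb C^N$ produces the far field $a(u)^*c$. For a bounded function $\chi$ on $\mathbb S$, we write

$$C_\chi=\int_{\mathbb S}\chi(u)\,a(u)a(u)^*\,d\sigma(u),$$

and we write $C_A$ when $\chi$ is the indicator of a set $A$. Thus $c^*C_Ac$ is the power radiated into $A$, and $\operatorname{tr}C_A=\sigma(A)N$. The coupling matrix is $C=C_{\mathbb S}$.

Ohmic losses dissipate the power $\rho|c|^2$. With ideal matching, the gain in direction $u$ is [6], [7]

$$G_X(u,\rho)=\sup_{c\ne0}\frac{|a(u)^*c|^2}{c^*(C+\rho I)c}=a(u)^*(C+\rho I)^{-1}a(u),\qquad\rho>0.\tag{1}$$

This increases as $\rho$ decreases, and its limit $G_X(u,0)$ is the maximum directivity. The Cauchy–Schwarz inequality gives $G_X(u,\rho)\le N/\rho$. Since $C$ is real and $a(-u)=\overline{a(u)}$, we also have

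$$G_X(-u,\rho)=G_X(u,\rho).\tag{2}$$

### B. Scanning

Let $\Omega\subset\mathbb S$ be a nonempty closed set of directions. By (2), an array that serves $\Omega$ also serves $-\Omega$. We therefore put $\pm\Omega=\Omega\cup(-\Omega)$ and $\delta(\Omega)=\sigma(\pm\Omega)$. The quantity of interest is the optimal guaranteed gain per antenna,

$$g_N(\Omega,\rho)=\frac1N\,\sup_{|X|=N}\ \inf_{u\in\Omega}\ G_X(u,\rho).\tag{3}$$

The positions are fixed once, while the currents may depend on the scan direction.

**Definition 1.** A *sector* is the intersection of $\mathbb S$ with a closed convex cone that has nonempty interior and contains no line.

Every cap of half-angle less than $90^\circ$ is a sector, and so is every convex spherical polygon inside an open hemisphere.

## III. Main Results

We begin with two upper bounds and then present the construction that meets the first of them. The first theorem is the averaging bound of [2], [3] with losses included.

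**Theorem 1.** *For every $N$, every nonempty closed $\Omega$ and every $\rho\ge0$,*

$$g_N(\Omega,\rho)\le\frac1{\delta(\Omega)+\rho},\tag{4}$$

*where $1/0=\infty$. Moreover, every array satisfies $\int G_X(u,0)\,d\sigma(u)\le N$.*

*Proof:* See Appendix A. □

The bound (4) is the gain per antenna that would result if the antennas were uncoupled and radiated no power outside $\pm\Omega$. Isotropic antennas that are far apart might be expected to stay close to $1/(1+\rho)$ instead. For planar arrays, the next theorem, an inequality of Ingham type [15], confirms that they cannot do better.

**Theorem 2.** *For every $\epsilon\in(0,1)$ there is an $s$ with the following property. Every array that lies in a hyperplane and has spacing at least $s$ satisfies $G_X(u,\rho)\le N/(1-\epsilon+\rho)$ for all $u$ and $\rho$, whatever its size $N$.*

*Proof:* See Appendix B. □

Our main result shows that this limitation disappears once the antennas may leave the plane.

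**Theorem 3.** *Let $\Omega$ be a sector, and let $\epsilon\in(0,1)$ and $s>0$. For every sufficiently large $N$, there is an array $X$ of $N$ antennas with spacing at least $s$ such that*

$$G_X(u,\rho)\ge\frac{(1-\epsilon)N}{\delta(\Omega)+\rho}\qquad\text{for all }u\in\pm\Omega\text{ and all }\rho\ge0.\tag{5}$$

*In particular,*

$$\lim_{N\to\infty}g_N(\Omega,\rho)=\frac1{\delta(\Omega)+\rho}.\tag{6}$$

*Proof:* See Appendix C for (5). The limit (6) follows from (4) and (5). □

Two features of (5) deserve comment. First, the spacing can be as large as desired, so the supergain comes from the accumulation of many weak long-range couplings. Second, the currents stay moderate. Taking $\rho=\epsilon\delta(\Omega)$ gives nearly the lossless optimum, with $|c|^2$ at most $1/(\epsilon\delta(\Omega))$ times the accepted power, however large $N$ is.

The same arrays also devote almost all of their spatial degrees of freedom to the sector.

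**Corollary 1.** *The array of Theorem 3 has a subspace of currents, of dimension at least $(1-\sqrt{2\epsilon})N$, in which every current radiates at least a fraction $1-\sqrt{2\epsilon}$ of its power into $\pm\Omega$.*

*Proof:* Assume $\epsilon<1/2$, since otherwise there is nothing to prove. Put $\rho=\epsilon\delta(\Omega)$ and $H=(C+\rho I)^{-1/2}C_{\pm\Omega}(C+\rho I)^{-1/2}$. Then $0\preceq H\preceq I$. By (1) and (5),

$$\operatorname{tr}H=\int_{\pm\Omega}G_X(u,\rho)\,d\sigma(u)\ge(1-2\epsilon)N.$$

Hence at most $\sqrt{2\epsilon}\,N$ eigenvalues of $H$ are below $1-\sqrt{2\epsilon}$. Applying $(C+\rho I)^{-1/2}$ to the span of the other eigenvectors gives the required subspace. □

Arrays designed for different sectors can be combined by placing them far apart.

**Corollary 2.** *Let $\Omega_1,\dots,\Omega_M$ be sectors, let $p_m\ge0$ with $\sum_mp_m\le1$, and let $\epsilon,s>0$. For every sufficiently large $N$, some array of $N$ antennas with spacing at least $s$ satisfies*

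$$G_X(u,\rho)\ge(1-\epsilon)N\sum_{m:\ u\in\pm\Omega_m}\frac{p_m}{\delta(\Omega_m)+\rho}\qquad\text{for all }u\in\mathbb S,\ \rho\ge0.$$

*Proof:* For each $m$ with $p_m>0$, apply Theorem 3 to $\Omega_m$ with $\lfloor p_mN\rfloor$ antennas and accuracy $\epsilon/3$. Regard each leftover antenna as an array by itself. Join all these arrays by Lemma 4 in Appendix C, with $\rho_0=(\epsilon/3)\min_m\delta(\Omega_m)$. □

This determines the limit of the full-azimuth objective of [10] for isotropic antennas with unrestricted positions.

**Corollary 3.** *Let $d=3$ and let $\Omega_{\rm h}=\{u\in\mathbb S:u_3=0\}$ be the horizon. Then $g_N(\Omega_{\rm h},\rho)\to1/\rho$ for every $\rho\ge0$.*

*Proof:* The upper bound is (4). For the lower bound, fix $M\ge2$ and choose $\kappa$ with $\pi-2\arctan\kappa<\pi/M$. Consider the sector

$$\Omega_0=\{u\in\mathbb S:\ |u_2|\le\kappa u_1,\ |u_3|\le\tau u_1\}.$$

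Modulo $\pi$, the azimuths of $\Omega_{\rm h}$ missed by $\pm\Omega_0$ form an arc shorter than $\pi/M$. Let $\Omega_m$ be the rotation of $\Omega_0$ about the vertical axis by $\pi m/M$, for $m=1,\dots,M$. Every direction in $\Omega_{\rm h}$ lies in at least $M-1$ of the sets $\pm\Omega_m$. Corollary 2 with $p_m=1/M$ gives

$$\liminf_{N\to\infty}g_N(\Omega_{\rm h},\rho)\ge\frac{1-1/M}{\delta(\Omega_0)+\rho}.$$

Now let $\tau\to0$, so that $\delta(\Omega_0)\to0$, and then let $M\to\infty$. □

Since $N/\rho$ bounds the gain in any one direction, scanning through $360^\circ$ costs nothing to first order when $\rho>0$. For lossless antennas, we can describe every achievable profile.

**Theorem 4.** *Let $g\ge0$ be a continuous function on $\mathbb S$ with $g(-u)=g(u)$. The following statements are equivalent.*

1. *$\int g\,d\sigma\le1$.*
2. *For all $\epsilon,s>0$ and every sufficiently large $N$, some array of $N$ antennas with spacing at least $s$ satisfies $G_X(u,0)\ge(g(u)-\epsilon)N$ for all $u\in\mathbb S$.*

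*Proof:* See Appendix D. □

**Corollary 4.** *For every nonempty closed $\Omega\subset\mathbb S$, we have $g_N(\Omega,0)\to1/\delta(\Omega)$.*

*Proof:* For any $\epsilon>0$, choose a continuous even function $\psi\ge0$ that equals $1$ on $\pm\Omega$ and has $\int\psi\,d\sigma\le\delta(\Omega)+\epsilon$. Apply Theorem 4 to $\psi/\int\psi\,d\sigma$, and combine the result with (4). □

## IV. Numerical Results

To indicate the size of the improvement, we compare (6) with two classical designs. All entries below are evaluations of closed-form limits as $N\to\infty$, and no finite array has been simulated. We take $d=3$ and a cap of half-angle $\theta_0$, for which $\delta=1-\cos\theta_0$.

The first benchmark is a lossless planar hexagonal lattice with uniform amplitudes and the largest spacing that avoids grating lobes. The aperture formula [5], halved because the lattice radiates on both sides, gives a guaranteed gain per antenna of $4\pi\cos\theta_0/[\sqrt3(1+\sin\theta_0)^2]$.

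The second benchmark is Uzkov's lossless array, pointed at the center of the cap. At an angle $\theta$ from the axis, its maximum directivity is the Legendre sum $\sum_{l<N}(2l+1)P_l(\cos\theta)^2$ [1], [16]. At the edge of the cap, this tends to $2/(\pi\sin\theta_0)$ per antenna.

**Table I.** Guaranteed gain per antenna.

| $\theta_0$ | $\delta$ | Hexagonal, $\rho=0$ | Uzkov, $\rho=0$ | Optimum, $\rho=0$ | Optimum, $\rho=0.01$ | Optimum, $\rho=0.1$ |
|---|---|---|---|---|---|---|
| $30^\circ$ | 0.134 | 2.79 | 1.27 | 7.46 | 6.95 | 4.27 |
| $10^\circ$ | 0.0152 | 5.19 | 3.67 | 65.8 | 39.7 | 8.68 |
| $5^\circ$ | 0.00381 | 6.12 | 7.30 | 263 | 72.4 | 9.63 |

As the cap narrows, the lattice saturates, Uzkov's array grows like $1/\theta_0$, and the lossless optimum grows like $1/\theta_0^2$. At $\theta_0=10^\circ$, the optimum is about 11 dB above the better benchmark. In all three rows, the optimum with $\rho=0.1$ still exceeds both lossless benchmarks.

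## V. Conclusion

This paper determined the asymptotically optimal gain that isotropic antennas can guarantee over a convex sector and over the horizon, for every loss factor. For lossless antennas, it did so for every closed set of directions. In each case the averaging bound is attained, and it is attained by arbitrarily sparse arrays.

These are fundamental limits of the narrowband scalar model with ideal matching. The arrays in the proof have many widely separated length scales and are far too large to build, and we have not tried to optimize their size. Two questions remain open: the rate of convergence in (6), and the exact lossy optimum for general nonconvex sets, for which Theorem 1 and Corollary 2 give upper and lower bounds.

## Appendices

Throughout, $k=d-1$, and points of $\mathbb R^d$ are written as $(y,z)\in\mathbb R^k\times\mathbb R$. We denote by $P_u$ the orthogonal projection onto $u^\perp$, and by $|E|$ the $k$-dimensional volume of a set $E$. A *chord* of a set is the difference of two distinct points of the set.

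### A. Proof of Theorem 1

Let $A\subset\mathbb S$ be measurable with $\sigma(A)=\delta>0$, and let $\rho>0$. Since $C\succeq C_A\succeq0$, (1) gives

$$\int_AG_X(u,\rho)\,d\sigma(u)=\operatorname{tr}\big[(C+\rho I)^{-1}C_A\big]\le\operatorname{tr}\big[(C_A+\rho I)^{-1}C_A\big]\le\frac{N\delta}{\delta+\rho}.$$

The last step is Jensen's inequality for the concave function $t\mapsto t/(t+\rho)$, because the eigenvalues of $C_A$ have mean $\delta$. Monotone convergence extends the resulting bound to $\rho=0$.

Taking $A=\mathbb S$ gives the integral bound. Taking $A=\pm\Omega$ and using (2) gives (4) when $\delta(\Omega)>0$. When $\delta(\Omega)=0$, (4) follows from $G_X\le N/\rho$.

### B. Proof of Theorem 2

The following lemma says that a sparse array is nearly uncoupled in the directions that stay away from its chords. It is also needed for Theorem 3.

**Lemma 1.** *Let $\chi$ be a smooth real function on $\mathbb S$ and let $\zeta>0$. There is a constant $B=B(\chi,\zeta,d)$ with the following property. Suppose that the points $x_n=(y_n,z_n)$ of an array satisfy $|y_n-y_l|\ge s$ for $n\ne l$, and that $|P_ux|\ge\zeta|x|$ for every chord $x$ and every $u\in\operatorname{supp}\chi$. Then, in operator norm,*

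$$\Big\|C_\chi-\Big(\int\chi\,d\sigma\Big)I\Big\|\le Bs^{-d}.$$

*Proof:* The diagonal entries of $C_\chi$ equal $\int\chi\,d\sigma$. An off-diagonal entry has the form $\int\chi\,e^{-i|x|\psi}\,d\sigma$, where $x=x_n-x_l$ and $\psi(u)=\langle x,u\rangle/|x|$.

The spherical gradient of $\psi$ is $P_ux/|x|$, which has length at least $\zeta$ on $\operatorname{supp}\chi$. All derivatives of $\psi$ are bounded uniformly in $x$. We integrate by parts $d$ times along the vector field $\nabla\psi/|\nabla\psi|^2$. This bounds the entry by $B_1|x|^{-d}\le B_1|y_n-y_l|^{-d}$, with $B_1=B_1(\chi,\zeta,d)$.

The points $y_l$ are $s$-separated in $\mathbb R^{d-1}$, so $\sum_{l\ne n}|y_n-y_l|^{-d}\le B_2s^{-d}$ with $B_2=B_2(d)$. The norm of a Hermitian matrix is at most its largest absolute row sum, which proves the lemma. □

To prove the theorem, we may assume that the array lies in $\{z=0\}$. Choose a smooth $\chi$ with $0\le\chi\le1$ and $\int\chi\,d\sigma\ge1-\epsilon/2$, supported in $\{|u_d|\ge\zeta\}$ for some $\zeta>0$. Every chord $x$ is horizontal, so $|P_ux|\ge\zeta|x|$ on $\operatorname{supp}\chi$. For large $s$, Lemma 1 gives $C\succeq C_\chi\succeq(1-\epsilon)I$. The claim now follows from (1).

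### C. Proof of Theorem 3

We first construct the blind. We then place antennas on it and obtain the required gain on average over the sector. Finally, we combine rotated copies to obtain it in every direction.

For $v\in\mathbb R^k$, let

$$\ell_v(y,z)=z-\langle v,y\rangle.$$

A *tube of radius $r$ parallel to $u$* is a set $\{x:|P_ux-p|\le r\}$ with $p\in u^\perp$.

**Lemma 2.** *Let $w_1,\dots,w_J\in\mathbb R^k$ be distinct points with convex hull $W$, and let $\kappa>0$. There is an $m_0>0$, depending only on these data, with the following property. For every $\eta>0$, there are a finite union $E\subset[0,1]^k$ of compact convex sets, a bounded function $h:E\to\mathbb R$ with graph $\Gamma$, and a radius $r>0$ such that:*

1. *$|E|\ge m_0$.*
2. *For every chord $x$ of $\Gamma$, some $v\in W$ satisfies $|\ell_v(x)|\le2\kappa|x|$.*
3. *If $u\in\mathbb S$ and the numbers $\ell_{w_1}(u),\dots,\ell_{w_J}(u)$ are neither all positive nor all negative, then $\Gamma$ is covered by at most $\eta r^{-k}$ tubes of radius $r$ parallel to $u$.*

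The essential point is that $m_0$ does not depend on $\eta$.

*Proof:* Let $\Lambda$ be the length of the polygonal path through $w_1,\dots,w_J$. Put $\eta'=2^{-k-1}V_k\eta$, where $V_k$ is the volume of the unit ball in $\mathbb R^k$. Choose consecutive points $v_0=w_1,\dots,v_T=w_J$ on the path, including all its vertices, with

$$0<|v_{t+1}-v_t|\le\min(\eta',\kappa/4).$$

We construct sets $E_t$ and functions $h_t$ on them, with graphs $\Gamma_t$. Each $E_t$ is a disjoint union of finitely many compact convex sets, called *slats*. On each slat, $h_t$ is affine with gradient $v_t$. We start from the single slat $E_0=[0,1]^k$, with $h_0(y)=\langle v_0,y\rangle$.

*Two parameters of stage $t$.* Let $\Delta_t>0$ be the least distance between distinct slats of $E_t$, or $1$ if there is only one slat.

The part of $\Gamma_t$ above a slat $Y$ is flat and convex, and its image under $P_u$ has volume $|\ell_{v_t}(u)|\,|Y|$. By Steiner's formula, the $r$-neighborhood of a convex set of bounded diameter exceeds the set in volume by $O(r)$ as $r\to0$, uniformly in the set. There are finitely many slats, of total volume at most $1$. We can therefore choose $r_t>0$ such that

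$$\big|\,2r_t\text{-neighborhood of }P_u\Gamma_t\text{ in }u^\perp\,\big|\le|\ell_{v_t}(u)|+\eta'\qquad\text{for all }u\in\mathbb S.\tag{7}$$

*Passing to stage $t+1$.* Put $w=v_{t+1}-v_t$ and $\beta_t=|w|/\kappa\le1/4$. For $\tau_t>0$, define the sawtooth function

$$\phi_t(y)=\tau_t\,\operatorname{frac}\big(\langle w,y\rangle/\tau_t\big),$$

where $\operatorname{frac}$ denotes the fractional part. Set

$$E_{t+1}=\{y\in E_t:\ \phi_t(y)\le(1-\beta_t)\tau_t\},\qquad h_{t+1}=h_t+\phi_t.$$

The new slats are the nonempty intersections of old slats with the slabs

$$j\tau_t\le\langle w,y\rangle\le(j+1-\beta_t)\tau_t,\qquad j\in\mathbb Z.$$

On each of them, $h_{t+1}$ is affine with gradient $v_{t+1}$.

The function $\phi_t$ is $\kappa$-Lipschitz on $E_{t+1}$. Indeed, within one slab its gradient has length $|w|\le\kappa$. Points in different slabs are at distance at least $\beta_t\tau_t/|w|=\tau_t/\kappa$, while their values of $\phi_t$ differ by at most $\tau_t$.

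As $\tau_t\to0$, the volume $|E_{t+1}|$ tends to $(1-\beta_t)|E_t|$. We choose $\tau_t$ so small that

$$|E_{t+1}|\ge(1-2\beta_t)|E_t|,\qquad\tau_t\le2^{-t-1}\min(\kappa\Delta_t,\,r_0,\dots,r_t).\tag{8}$$

Finally, let $E=E_T$, $h=h_T$ and $r=\min_tr_t$.

*Property 1.* We have $1-2\beta\ge e^{-4\beta}$ on $[0,1/4]$, and $\sum_t\beta_t=\Lambda/\kappa$. Hence $|E|\ge m_0:=e^{-4\Lambda/\kappa}$.

*Property 2.* Take distinct $y,y'\in E$, and let $t$ be the last stage at which they lie in the same slat. Then $h_t(y)-h_t(y')=\langle v_t,y-y'\rangle$.

If $t<T$, adding $\phi_t$ changes this difference by at most $\kappa|y-y'|$. For $t<t'<T$, the two points lie in different slats of $E_{t'}$, so $|y-y'|\ge\Delta_{t'}$. By (8), adding $\phi_{t'}$ changes the difference by at most $2^{-t'-1}\kappa|y-y'|$. Summing these changes gives

$$|h(y)-h(y')-\langle v_t,y-y'\rangle|\le2\kappa|y-y'|,$$

which implies Property 2 with $v=v_t$.

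*Property 3.* The function $v\mapsto\ell_v(u)$ is $1$-Lipschitz and, by hypothesis, vanishes somewhere on the path. Hence $|\ell_{v_t}(u)|\le\eta'$ for some $t$.

By (8), we have $|h-h_t|\le r_t$ on $E$. The $r$-neighborhood of $P_u\Gamma$ therefore lies in the set appearing in (7), and it has volume at most $2\eta'$. It follows that a maximal $r$-separated subset of $P_u\Gamma$ has at most

$$\frac{2\eta'}{V_k(r/2)^k}=\eta r^{-k}$$

points. The tubes of radius $r$ through these points cover $\Gamma$. □

**Lemma 3.** *Let $\Omega$ be a sector, and let $\gamma\in(0,1]$ and $s_0>0$. There are an array $X$ with spacing at least $s_0$, of some size $N\ge1$, and a continuous function $b\ge0$ on $\mathbb S$ such that*

$$\int_\Omega b\,d\sigma\le5\gamma N\qquad\text{and}\qquad G_X(u,\rho)\ge\frac{N-b(u)}{\delta(\Omega)+2\gamma+\rho}\quad\text{for all }u\in\mathbb S,\ \rho\ge0.$$

*Proof:* Write $\delta=\delta(\Omega)$ and $\delta'=\delta+2\gamma\le3$. Rotate the coordinates so that $(0,\dots,0,1)\in\Omega$.

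*Step 1: the slopes of the blind.* The cone defining $\Omega$ contains no line, so its dual cone has nonempty interior. Take a dense sequence of linear functionals in that interior. Each is strictly positive on $\Omega$, and so it is a positive multiple of some $\ell_{w_j}$. After discarding repetitions, we may assume that the $w_j$ are distinct.

By the bipolar theorem, the sets $\{u\in\mathbb S:\ell_{w_j}(u)\ge0\text{ for all }j\le J\}$ decrease to $\Omega$ as $J\to\infty$. We can thus fix $J$ so that

$$Q=\{u\in\mathbb S:\ \ell_{w_j}(u)>0\text{ for all }j\le J\}\quad\text{satisfies}\quad\Omega\subset Q,\qquad\sigma(\pm Q)\le\delta+\gamma.$$

Let $2\mu>0$ be the minimum of $\ell_{w_j}(u)$ over $j\le J$ and $u\in\Omega$. Choose a smooth $\chi$ with $0\le\chi\le1$ that equals $1$ on $\pm\Omega$ and is supported in

$$\pm\{u\in\mathbb S:\ \ell_{w_j}(u)\ge\mu\text{ for all }j\le J\}.$$

Then $\int\chi\,d\sigma\le\delta+\gamma$. We will use Lemma 2 with these $w_j$ and with $\kappa=\mu/4$. This fixes $m_0$.

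Whatever value of $\eta$ is used, the chords of $\Gamma$ stay away from $\operatorname{supp}\chi$. To see this, let $x$ be a chord, let $v\in W$ be given by Property 2, and let $u\in\operatorname{supp}\chi$. By convexity, $|\ell_v(u)|\ge\mu$. Applying $\ell_v$ to $x=\langle x,u\rangle u+P_ux$ gives

$$\mu\,|\langle x,u\rangle|\le\tfrac12\mu|x|+L_0|P_ux|,\qquad L_0=\max_{v\in W}\sqrt{1+|v|^2}.$$

Since $|x|\le|\langle x,u\rangle|+|P_ux|$, we obtain

$$|P_ux|\ge\zeta|x|,\qquad\zeta=\frac1{2(1+L_0/\mu)}.\tag{9}$$

*Step 2: the array.* Choose $s\ge s_0$ with $Bs^{-d}\le\gamma$, where $B=B(\chi,\zeta,d)$ is the constant of Lemma 1. Let $B_3=B_3(d)$ be such that every $\theta$-separated subset of $\mathbb S$ has at most $B_3\theta^{-k}$ points, for $\theta\le1$. Next, choose $\eta>0$ so small that

$$4^kB_3\,\gamma^{-k/2}\,\eta\le\tfrac12\gamma\,m_0\,s^{-k}.\tag{10}$$

Lemma 2 now supplies $E$, $h$ and $r$. For a large parameter $R$, chosen last, define

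$$X=\big\{R\,(y,h(y)):\ y\in E,\ Ry\in s\mathbb Z^k\big\}.$$

This array has spacing at least $s$. Since $E$ is Jordan measurable, its size is $N=(1+o(1))|E|(R/s)^k$ as $R\to\infty$. For large $R$, therefore,

$$N\ge\tfrac12m_0(R/s)^k.\tag{11}$$

Inequality (9) is unchanged by scaling, so Lemma 1 gives

$$C_{\pm\Omega}\preceq C_\chi\preceq\delta'I.\tag{12}$$

*Step 3: the radiation outside the sector has few modes.* Let $F=\mathbb S\setminus\pm Q$. Property 3 applies to every direction in $F$. Put

$$\theta=\frac{\sqrt\gamma}{4rR},$$

and take a maximal $\theta$-separated subset $\{\omega_p\}$ of $F$. For each $p$, partition the antennas into at most $\eta r^{-k}$ groups, each contained in a tube of radius $rR$ parallel to $\omega_p$.

For each $p$ and each of its groups, form the vector that agrees with $a(\omega_p)$ on the group and is zero elsewhere. Let $\mathcal V\subset\mathbb C^N$ be the span of all these vectors, and let $\Pi$ be the orthogonal projection onto $\mathcal V$. By (10) and (11),

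$$\operatorname{tr}\Pi=\dim\mathcal V\le B_3\theta^{-k}\,\eta r^{-k}=4^kB_3\gamma^{-k/2}\eta R^k\le\gamma N.\tag{13}$$

Given $\omega\in F$, pick $p$ with $|\omega-\omega_p|\le\theta$. If $x$ and $x'$ belong to the same group for this $p$, then

$$|P_{\omega_p}(x-x')|\le2rR,\qquad|x-x'|\le DR,$$

where $D$ is the diameter of $\Gamma$. Also, $|\langle\omega_p,\omega-\omega_p\rangle|=\frac12|\omega-\omega_p|^2$. Hence, for large $R$,

$$|\langle x-x',\omega-\omega_p\rangle|\le2rR\theta+\tfrac12DR\theta^2=\tfrac12\sqrt\gamma+O(1/R)\le\sqrt\gamma.$$

On each group, $a(\omega)$ thus agrees with a scalar multiple of $a(\omega_p)$, up to an error of at most $\sqrt\gamma$ in each entry. This shows that

$$|(I-\Pi)a(\omega)|^2\le\gamma N\qquad\text{for all }\omega\in F.$$

The remaining directions outside $\pm\Omega$ have measure at most $\gamma$, and for them we use $|a(\omega)|^2=N$. Consequently, the positive semidefinite matrix $Z=(I-\Pi)\,C_{\mathbb S\setminus\pm\Omega}\,(I-\Pi)$ satisfies

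$$\operatorname{tr}Z=\int_{\mathbb S\setminus\pm\Omega}|(I-\Pi)a(\omega)|^2\,d\sigma(\omega)\le2\gamma N.\tag{14}$$

*Step 4: nulling these modes.* To steer toward $u$, use the current $c=(I-\Pi)a(u)$. Then

$$a(u)^*c=|c|^2=N-|\Pi a(u)|^2.$$

By (12), the accepted power satisfies

$$c^*(C+\rho I)c\le(\delta'+\rho)|c|^2+a(u)^*Za(u).$$

For $\rho>0$ and any real $t$, completing the square in (1) gives

$$G_X(u,\rho)\ge2t\,a(u)^*c-t^2\,c^*(C+\rho I)c.$$

Taking $t=1/(\delta'+\rho)\le1/\delta'$, we obtain

$$G_X(u,\rho)\ge\frac{N-b(u)}{\delta'+\rho},\qquad b(u)=|\Pi a(u)|^2+\frac{a(u)^*Za(u)}{\delta'}.$$

The case $\rho=0$ follows by taking the limit. Finally, (12), (13) and (14) give

$$\int_{\pm\Omega}b\,d\sigma=\operatorname{tr}\big[(\Pi+Z/\delta')\,C_{\pm\Omega}\big]\le\delta'\gamma N+2\gamma N\le5\gamma N.\qquad\square$$

**Lemma 4.** *Let $X_1,\dots,X_M$ be arrays with spacing at least $s$, and let $\rho_0>0$. They have disjoint translates whose union $X$ has spacing at least $s$ and satisfies*

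$$G_X(u,\rho)\ge\sum_{m=1}^MG_{X_m}(u,\rho+\rho_0)\qquad\text{for all }u\in\mathbb S,\ \rho\ge0.$$

*Proof:* Translating $X_m$ leaves its coupling matrix $C^{(m)}$ unchanged and multiplies its steering vector by a unimodular scalar. Since $d\ge2$, the coupling $\int e^{i\langle x,u\rangle}d\sigma(u)$ tends to zero as $|x|\to\infty$. For translates that are far enough apart, we therefore have

$$C\preceq\operatorname{diag}\big(C^{(1)},\dots,C^{(M)}\big)+\rho_0I.$$

Adding $\rho I$, inverting and using (1) proves the claim for $\rho>0$. The case $\rho=0$ follows by taking the limit. □

We can now prove the theorem. Let $\delta=\delta(\Omega)$, and fix $\epsilon_1\in(0,1/2)$.

Choose a sector $\Omega'$ that contains the $\alpha$-neighborhood of $\Omega$ for some $\alpha>0$ and has $\delta(\Omega')\le(1+\epsilon_1)\delta$. Such a sector exists: the cone defining $\Omega$ has a compact convex cross-section, and the cones over its closed neighborhoods in the same hyperplane decrease to the original cone.

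Let $U=\{O\in SO(d):\|O-I\|<\alpha\}$, and let $1/L>0$ be its Haar probability. Let $\nu$ be Haar measure conditioned on $U$. Apply Lemma 3 to $\Omega'$, with $s_0=s$ and

$$\gamma=\min\Big(\frac{\epsilon_1}{5L},\ \frac{\epsilon_1\delta}2\Big).$$

This gives an array $X'$ of size $N'$ and a function $b$.

Fix $u\in\Omega$. Under Haar measure, $O^{-1}u$ has distribution $\sigma$, and it lies in $\Omega'$ whenever $O\in U$. Hence

$$\int b(O^{-1}u)\,d\nu(O)\le L\int_{\Omega'}b\,d\sigma\le\epsilon_1N'.$$

The function $b$ is uniformly continuous. Applying the law of large numbers at the points of a sufficiently fine finite net of $\Omega$, we find rotations $O_1,\dots,O_M$ such that

$$\frac1M\sum_{m=1}^Mb(O_m^{-1}u)\le2\epsilon_1N'\qquad\text{for every }u\in\Omega.$$

Since $G_{OX'}(u,\rho)=G_{X'}(O^{-1}u,\rho)$, Lemma 3 yields

$$\sum_{m=1}^MG_{O_mX'}(u,\rho+\epsilon_1\delta)\ge\frac{(1-2\epsilon_1)MN'}{(1+3\epsilon_1)\delta+\rho}\qquad\text{for all }u\in\Omega,\ \rho\ge0.$$

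Given $N\ge MN'$, take $\lfloor N/(MN')\rfloor$ copies of the family $O_1X',\dots,O_MX'$, and add single antennas to reach a total of $N$. Join them by Lemma 4 with $\rho_0=\epsilon_1\delta$. The resulting array has spacing at least $s$ and satisfies

$$G_X(u,\rho)\ge\frac{1-2\epsilon_1}{1+3\epsilon_1}\cdot\frac{N-MN'}{\delta+\rho}\qquad\text{for all }u\in\Omega,\ \rho\ge0.$$

By (2), the same bound holds on $-\Omega$. Choosing $\epsilon_1$ small and then $N$ large proves (5).

### D. Proof of Theorem 4

Statement 2 implies Statement 1 by the integral bound in Theorem 1.

Conversely, assume that $\int g\,d\sigma\le1$, and let $\epsilon_1\in(0,1)$. Choose $\alpha\in(0,\pi/4)$ such that $|g(u)-g(v)|\le\epsilon_1$ whenever the angle between $u$ and $v$ is at most $\alpha$. Write $K(u,\alpha)$ for the cap with center $u$ and half-angle $\alpha$, and put $\delta_\alpha=\delta(K(u,\alpha))$. Choose $\tau\in(0,\alpha)$ with $\delta_\alpha\ge(1-\epsilon_1)\delta_{\alpha+\tau}$.

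Partition $\mathbb S$ into finitely many nonempty measurable cells $A_m$ of angular diameter at most $\tau$, and pick $u_m\in A_m$. Set

$$p_m=\int_{A_m}g\,d\sigma,\qquad\Omega_m=K(u_m,\alpha+\tau).$$

If $A_m$ meets $\pm K(u,\alpha)$, then $u\in\pm\Omega_m$. Since $g$ is even, every $u\in\mathbb S$ therefore satisfies

$$\sum_{m:\ u\in\pm\Omega_m}p_m\ \ge\ \int_{\pm K(u,\alpha)}g\,d\sigma\ \ge\ \max\{g(u)-\epsilon_1,0\}\,\delta_\alpha.$$

For every large $N$, Corollary 2 now gives an array with spacing at least $s$ such that

$$G_X(u,0)\ge(1-\epsilon_1)^2\max\{g(u)-\epsilon_1,0\}\,N\qquad\text{for all }u\in\mathbb S.$$

Since $g$ is bounded, Statement 2 follows when $\epsilon_1$ is small enough.
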